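# On the rigidity of conformally compact Einstein manifolds and the maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof, in every dimension, that hyperbolic space is the only conformally compact Einstein manifold whose conformal infinity is the round sphere. The eigenfunctions asymptotic to the Minkowski coordinates define a map into Minkowski space-time. The maximum principle shows that this map is an isometry onto the hyperboloid. No positive mass theorem, volume comparison or sharp Sobolev inequality is needed.

## 0. Introduction

This paper gives an elementary proof of the rigidity theorem for conformally compact Einstein manifolds with round conformal infinity. These manifolds link Einstein metrics with conformal geometry, as in the work of Fefferman and Graham [FG] and in the AdS/CFT correspondence. Their model is the hyperboloid in Minkowski space-time, and the theorem says that the model is determined by its conformal infinity.

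Andersson and Dahl [AD] proved the theorem for spin manifolds. Qing [Q] removed the spin assumption for boundary dimension $3\le n\le 6$, by using an eigenfunction to reduce the problem to the positive mass theorem (see also [An], [BMQ]). Following Shi and Tian [ST] and Dutta and Javaheri [DJ], Li, Qing and Shi [LQS] treated all dimensions. They combine volume comparison with the Yamabe constant of the sphere, which takes a careful study of cut loci. The shortest proofs we know are those of Chen, Lai and Wang [CLW] and Raulot [R], which build on [GH]. They start from a solution of Escobar's Yamabe problem on manifolds with boundary, and finish with an integral identity, the sharp constant of the sphere and an Obata type theorem. See [WW] and [Wu] for further inequalities of that kind.

Let $X^{n+1}$ be the interior of a compact connected manifold with boundary $M^n$. A smooth metric $g$ on $X$ is *conformally compact Einstein* if $\mathrm{Ric}(g)=-ng$ and $s^2g$ extends to a metric up to $M$, where $s$ is a defining function of $M$. The conformal class of $s^2g|_{TM}$ is the *conformal infinity*. We assume less boundary regularity than [Q] does; the precise condition is (2.1) below.

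**Theorem 0.1.** *Let $n\ge2$. A conformally compact Einstein manifold $(X^{n+1},g)$ whose conformal infinity is the round sphere is isometric to hyperbolic space.*

The proof rests on the following observation. We write $\langle\ ,\ \rangle$ for the Lorentz product on $R^{n+1,1}$ and $\Delta$ for the trace of the Hessian. For a map $F$ into $R^{n+1,1}$ and a vector $a\in R^{n+1,1}$ we put $F_a=\langle a,F\rangle$.

**Lemma 0.2.** *Let $(X^{n+1},g)$ be complete, connected and noncompact, with $\mathrm{Ric}\ge -ng$. Let $F:X\to R^{n+1,1}$ satisfy $\Delta F=(n+1)F$. Assume that, at infinity,*
$$
\langle F,F\rangle\to-1\qquad\text{and}\qquad |dF_a|^2-F_a^2\to\langle a,a\rangle\quad\text{for each } a\in R^{n+1,1}.\tag{0.1}
$$
*Then $F$ is an isometry onto one sheet of the hyperboloid $\{z:\langle z,z\rangle=-1\}$.*

Two ingredients come from earlier work. The components of the map $F$ that we use are the eigenfunctions introduced by Qing [Q]. The estimate of $|dw|^2-w^2$ for an eigenfunction $w$, by the Bochner formula and the maximum principle, is due to Lee [L]. Maps built from harmonic functions or eigenfunctions are also familiar from other Ricci rigidity problems; see [LP, Proposition 10.2] and [P].

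Qing applies Lee's estimate to a timelike and a null vector $a$, and notes that the available decay is too weak to force equality. The step that we believe to be new is to use the estimate for all $a$, including spacelike ones. The timelike vectors give $-\langle F,F\rangle\ge1$. The spacelike vectors then make $-\langle F,F\rangle$ subharmonic, which gives the opposite inequality. No rate of convergence in (0.1) is required.

Section 1 records a few formulas on the hyperboloid. Section 2 constructs $F$, and Section 3 proves Lemma 0.2 and Theorem 0.1.

## 1. On the hyperboloid

Give $R^{n+1,1}=\{(x,t)\}$ the quadratic form $|x|^2-t^2$. Hyperbolic space $H^{n+1}$ is the sheet $t>0$ of the hyperboloid $|x|^2-t^2=-1$. In polar coordinates its position vector is
$$
P(\tau,\xi)=(\xi\sinh\tau,\ \cosh\tau),\qquad \xi\in S^n,\quad\tau>0.\tag{1.1}
$$
We will also use the variable $r=2e^{-\tau}$, for which
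$$
\partial_\tau=-r\partial_r,\qquad \sinh\tau=\frac1r-\frac r4,\qquad \coth\tau=1+\frac{r^2}2+O(r^4).\tag{1.2}
$$

Fix $a=(a',a_0)\in R^{n+1,1}$ and let $f(\xi)=a'\cdot\xi$. Then $P_a=f\sinh\tau-a_0\cosh\tau$, and differentiation gives
$$
\partial_\tau^2P_a=P_a,\qquad \coth\tau\,\partial_\tau P_a=P_a+\frac f{\sinh\tau},\qquad(\partial_\tau P_a)^2-P_a^2=f^2-a_0^2.\tag{1.3}
$$
For the unit round metric $h_0$ on $S^n$ we have
$$
\Delta_{h_0}f=-nf,\qquad |df|^2_{h_0}+f^2=|a'|^2.\tag{1.4}
$$

It follows that on $H^{n+1}$ the map $P$ satisfies $\Delta P=(n+1)P$, $\langle P,P\rangle=-1$ and $|dP_a|^2-P_a^2=\langle a,a\rangle$. Lemma 0.2 is a converse in which the last two identities are assumed only at infinity.

## 2. Conformally compact Einstein manifolds and the eigenfunctions

Let $(X,g)$ be as in Theorem 0.1. We work in geodesic coordinates near the boundary. That is, the complement of a compact set in $X$ is identified with $(0,\epsilon)\times S^n$, and
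$$
g=r^{-2}(dr^2+h_r),\qquad h_r\ \text{of class } C^2\text{ on }[0,\epsilon)\times S^n,\qquad h_0\ \text{the unit round metric}.\tag{2.1}
$$
This is all the boundary regularity that we use.

For a smooth compactification, these are the standard coordinates obtained by solving the noncharacteristic first order equation $|dr|_{r^2g}=1$; see [GL, Lemma 5.2] or [Gr, Lemma 2.1]. The regularity assumed in [Q] includes (2.1), with $r=2\tanh(\sigma/2)$ if $\sigma$ denotes the geodesic coordinate used there.

A $C^2$ compactification inducing a smooth metric on $M$ is also enough. Indeed, by [CDLS, Theorem A], an Einstein metric with such a compactification can be written as $r^{-2}(dr^2+h_r)$ for any smooth representative $h_0$ of its conformal infinity. The family $h_r$ is smooth up to $r=0$ if $n$ is odd or $n=2$, and is otherwise a smooth function of $(r,\,r^n\log r,\,\xi)$. In each case it is $C^2$.

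With $r=2e^{-\tau}$ we have $g=d\tau^2+r^{-2}h_r$. Hence $g$ is complete, and
$$
\Delta=\partial_\tau^2+H\partial_\tau+r^2\Delta_{h_r},\tag{2.2}
$$
where $H$ is the mean curvature of the level sets of $\tau$. All asymptotic statements below refer to $r\to0$ and are uniform on $S^n$.

We need only one term of the Fefferman–Graham expansion, and we derive it directly.

**Lemma 2.1.** *The mean curvature satisfies $H=n\coth\tau+o(r^2)$.*

*Proof.* Put $B=\frac12h_r^{-1}\partial_rh_r$ and $b=\mathrm{Tr}\,B$. Both are $C^1$ up to $r=0$. The level sets have shape operator $S=I-rB$, so $H=n-rb$. Since $\mathrm{Ric}=-ng$, the Gauss and Riccati equations are
$$
r^2R[h_r]=H^2-|S|^2-n(n-1),\qquad \partial_\tau H+|S|^2=n,
$$
where $R$ denotes scalar curvature. Substituting and dividing by $r^2$, we get
$$
R[h_r]=-2(n-1)\frac br+b^2-|B|^2,\qquad |B|^2=\frac br-\partial_rb.\tag{2.3}
$$
The first equation shows that $b=0$ at $r=0$. Therefore $b/r$ and $\partial_rb$ have the same limit, and the second equation gives $B\to0$. As $R[h_r]\to n(n-1)$, the first equation now gives $b/r\to-n/2$. Thus $H=n+\frac n2r^2+o(r^2)$, which is the claim by (1.2). ∎

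Let $L=-\Delta+(n+1)$. The next lemma is a simple case of the linear theory in [M] and [GL], and a barrier is enough to prove it.

**Lemma 2.2.** *If $\varphi\in C^\infty(X)$ and $\varphi=o(r)$, then $Le=\varphi$ has a smooth solution on $X$ with $|e|+|de|_g=o(r)$.*

*Proof.* For large $j$, solve $Le_j=\varphi$ on the compact domain $X\setminus\{r<1/j\}$ with zero boundary values. The maximum principle gives $|e_j|\le C$, where $C=\sup|\varphi|/(n+1)$. By interior estimates, a subsequence converges locally to a smooth solution $e$.

By (2.2), $Lr=(n+H)r$ and $Lr^2=(n-3+2H)r^2$. Recall that $H\to n\ge2$. So, given $\delta>0$, we can choose $r_0$ such that
$$
Lr\ge r,\qquad Lr^2\ge0,\qquad|\varphi|\le\delta r\qquad\text{for } r\le r_0 .
$$
The maximum principle on $\{1/j\le r\le r_0\}$ then gives $|e_j|\le\delta r+Cr^2/r_0^2$. The same bound holds for $e$. Since $\delta$ is arbitrary, $e=o(r)$.

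To estimate $de$ at a point $(r_1,\xi_1)$ with $r_1$ small, take $h_0$-normal coordinates $\theta$ centered at $\xi_1$ and set $y=(r/r_1,\theta/r_1)$. Let $U$ be the ball of radius $1/2$ about $y=(1,0)$. By (2.1), the coefficients of $g$ on $U$ are positive definite and bounded in $C^2$, uniformly in $(r_1,\xi_1)$. The interior gradient estimate [GT, Theorem 8.32] gives
$$
|de|_g(r_1,\xi_1)\le C'\sup_U\,(|e|+|\varphi|)=o(r_1),
$$
with $C'$ independent of the point. ∎

**Lemma 2.3.** *There is a smooth map $F:X\to R^{n+1,1}$ that satisfies $\Delta F=(n+1)F$ and (0.1).*

*Proof.* Define $P$ near the boundary by (1.1), and extend it smoothly to $X$. The components of $P$ and their $g$-gradients are $O(1/r)$. Since $h_r\to h_0$ in $C^1$, formulas (2.2), (1.3), (1.4) and Lemma 2.1 give
$$
\Delta P_a=(n+1)P_a+\frac{nf}{\sinh\tau}+r^2\sinh\tau\,\bigl(-nf+o(1)\bigr)+o(r).
$$
Both $1/\sinh\tau$ and $r^2\sinh\tau$ equal $r+O(r^3)$. Hence $LP_a=o(r)$.

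Since $r\sinh\tau\to1$, formulas (1.3) and (1.4) also give
$$
|dP_a|^2-P_a^2=f^2-a_0^2+r^2\sinh^2\tau\,|df|^2_{h_r}\longrightarrow|a'|^2-a_0^2=\langle a,a\rangle .
$$
Finally, $\langle P,P\rangle=-1$ near the boundary. Thus $P$ satisfies (0.1).

Use Lemma 2.2 on each component to solve $LE=-LP$ with $|E|+|dE|=o(r)$, and let $F=P+E$. Then $LF=0$. Replacing $P$ by $F$ changes the quadratic expressions in (0.1) by $O(1/r)\cdot o(r)=o(1)$. So $F$ satisfies (0.1). ∎

## 3. The map into Minkowski space-time

Until the end of the proof of Lemma 0.2, let $X$ and $F$ satisfy the hypotheses of that lemma. We begin with Lee's estimate.

**Lemma 3.1.** *For every $a\in R^{n+1,1}$,*
$$
|dF_a|^2\le F_a^2+\langle a,a\rangle\quad\text{on } X.\tag{3.1}
$$

*Proof.* The function $w=F_a$ satisfies $\Delta w=(n+1)w$. The Bochner formula and $\mathrm{Ric}\ge-ng$ give
$$
\tfrac12\Delta(|dw|^2-w^2)\ge|Ddw|^2-(n+1)w^2=|Ddw-wg|^2\ge0 .
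$$
So $|dw|^2-w^2$ is subharmonic, and it is bounded above by its limit $\langle a,a\rangle$ at infinity. ∎

Since (3.1) holds for all $a$, we may choose the vectors to suit the point under consideration.

**Lemma 3.2.** *We have $\langle F,F\rangle=-1$ on $X$. Moreover, $|dF_a|(p)=1$ for every $p\in X$ and every unit vector $a$ orthogonal to $F(p)$.*

*Proof.* Let $q=-\langle F,F\rangle$, and let $p$ be a point with $q(p)>0$. Choose a Lorentz orthonormal basis $a_0,a_1,\dots,a_{n+1}$ of $R^{n+1,1}$ with $a_0$ parallel to the timelike vector $F(p)$. Put $u=F_{a_0}$ and $v_i=F_{a_i}$ for $1\le i\le n+1$. Then $q=u^2-\sum v_i^2$ on all of $X$. At $p$ we have $v_i=0$ and $u^2=q$, so (3.1) reads
$$
|du|^2\le q-1,\qquad|dv_i|^2\le1\qquad\text{at } p.\tag{3.2}
$$

The first inequality shows that $q$ takes no value in $(0,1)$. Since $X$ is connected and $q\to1$ at infinity, $q\ge1$ everywhere. In particular, the above choice of basis is possible at every point $p$.

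The functions $u$ and $v_i$ are eigenfunctions, so $\frac12\Delta q=(n+1)q+|du|^2-\sum|dv_i|^2$. We write this as
$$
\tfrac12\Delta q=(n+1)(q-1)+|du|^2+\sum_{i=1}^{n+1}\bigl(1-|dv_i|^2\bigr).\tag{3.3}
$$
At $p$, every term on the right is nonnegative by (3.2). As $p$ is arbitrary, $q$ is subharmonic on $X$. Its limit at infinity is $1$, so $q\le1$. Therefore $q\equiv1$.

Now the left side of (3.3) is zero, so every term on the right vanishes at $p$. In particular $|dv_1|(p)=1$, and $a_1$ may be any unit vector orthogonal to $F(p)$. ∎

*Proof of Lemma 0.2.* By Lemma 3.2 and connectedness, $F$ maps $X$ into one sheet of the hyperboloid. The tangent space of that sheet at $F(p)$ is $F(p)^\perp$. The adjoint of $dF_p:T_pX\to F(p)^\perp$ is the map $a\mapsto\nabla F_a(p)$, which preserves lengths by Lemma 3.2. Both spaces have dimension $n+1$, so $dF_p$ is a linear isometry.

Thus $F$ is a local isometry. It is a covering map because $X$ is complete, and it is an isometry because the sheet is simply connected. ∎

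**Theorem 3.3** (Theorem 0.1). *If $n\ge2$ and $(X^{n+1},g)$ is conformally compact Einstein with round conformal infinity, then $(X,g)$ is isometric to $H^{n+1}$.*

*Proof.* Apply Lemma 0.2 to the map given by Lemma 2.3. ∎

**Remark 3.4.** The same proof applies to a metric of the form (2.1) under the weaker curvature assumptions of [DJ] and [LQS], namely $\mathrm{Ric}\ge-ng$ and $R+n(n+1)=o(r^2)$. In that case the nonnegative tensor $\mathrm{Ric}+ng$ has trace $o(r^2)$, and hence norm $o(r^2)$. The two equations in (2.3) then hold up to errors $o(1)$, which does not affect Lemma 2.1. The rest of the proof uses only $\mathrm{Ric}\ge-ng$.
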